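\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\sp}{\mathrm{Sp}}
\newcommand{\bc}[1]{\langle #1\rangle}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Tate vanishing at more than one chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing of Tate constructions does not confine a Bousfield
localization of spectra to one chromatic height: two heights $m<n$ can occur
together exactly when $m\geq 2$. We classify the localizations with this
property, apart from possible counterexamples to Hovey's dichotomy conjecture,
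and we determine the Bousfield class of the Tate construction of every
$T(n)$-local ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and write $\sp$ for the $\infty$-category of $p$-local spectra.
Each spectrum $E$ has a Bousfield class $\bc{E}$ and a localization functor
$L_E$. We write $\bc{E'}\leq\bc{E}$ when all $E$-acyclic spectra are
$E'$-acyclic. Let $K(i)$ and $T(i)$ be the Morava $K$-theory and a telescope of
height $i$, with $K(0)=T(0)=H\mathbb{Q}$. We put
$$E_i=E\otimes T(i),$$
and call $i$ a \emph{height} of $E$ if $E_i\neq 0$.

We say that $E$ satisfies \emph{Tate vanishing} if the norm $X_{hG}\to X^{hG}$
is an equivalence in $L_E\sp$ for every action of a finite group $G$ on an
object $X$ of $L_E\sp$. In the language of Hopkins-Lurie \cite{HL13}, this says
that $L_E\sp$ is $1$-semiadditive. Tate vanishing holds for $K(n)$ by
Greenlees-Sadofsky \cite{GS96} and Hovey-Sadofsky \cite{HS96}, and for $T(n)$ by
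Kuhn \cite{Kuh04}. Among ring spectra there are essentially no other examples.

\begin{theorem}[{Carmeli-Schlank-Yanovski \cite[Th.~B]{CSY22}}]\label{rings}
A nonzero homotopy ring spectrum $E$ satisfies Tate vanishing if and only if
$\bc{K(n)}\leq\bc{E}\leq\bc{T(n)}$ for some $n$. In that case $L_E\sp$ is
$\infty$-semiadditive.
\end{theorem}

The explanation offered in the introduction of \cite{CSY21} is that layers of
different heights are glued together by fracture squares, and that the gluing
obstructs semiadditivity. This suggests that every Bousfield localization with
Tate vanishing should have a single height, whether or not $E$ is a ring. We
show that this is false, and find exactly which pairs of heights occur.

\begin{theorem}\label{two}
Let $0\leq m<n$. There is a spectrum $E$ which satisfies Tate vanishing and has
both $m$ and $n$ as heights if and only if $m\geq 2$. For $m\geq2$ one can take
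$$E=K(n)\oplus (T(m)\otimes Z),$$
where $Z$ is any spectrum that is $K(m)$-acyclic but not $T(m)$-acyclic. For this
$E$, the $\infty$-category $L_E\sp$ is $\infty$-semiadditive and $L_E$ admits a
Bousfield-Kuhn functor.
\end{theorem}

Such a $Z$ exists by the disproof of the telescope conjecture due to
Burklund-Hahn-Levy-Schlank \cite{BHLS23}. A \emph{Bousfield-Kuhn functor} for
$L_E$ is a functor $\Phi$ from pointed spaces to $L_E\sp$ with
$\Phi\Omega^\infty\simeq L_E$. One exists for $T(n)$ when $n\geq1$ \cite{Bou01}.
Clausen-Mathew \cite{CM17} proved that its existence implies Tate vanishing, and
remarked that there is none for $K(m)\oplus K(n)$.

To state the classification, call $E$ \emph{tame} if at least one of the
following holds:
\begin{enumerate}
\item[(a)] some nonzero finite spectrum is $E$-acyclic;
\item[(b)] some nonzero finite spectrum is $E$-local;
\item[(c)] no nonzero finite spectrum is $BP\otimes E$-acyclic.
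\end{enumerate}
Ring spectra (by the nilpotence theorem), $BP$-modules and bounded below spectra
all satisfy (a) or (c). The dichotomy conjecture of Hovey \cite{Hov95, HP99}
asserts that every spectrum satisfies (a) or (b).

\begin{theorem}\label{main}
For a nonzero tame spectrum $E$, the following are equivalent:
\begin{enumerate}
\item $E$ satisfies Tate vanishing.
\item $L_E\sp$ is $\infty$-semiadditive.
\item Either $\bc{E}=\bc{H\mathbb{Q}}$, or $L_E$ admits a Bousfield-Kuhn functor.
\item Some nonzero finite spectrum is $E$-acyclic, and $E_i\otimes L_{E_j}S=0$
for all $i<j$.
\end{enumerate}
When they hold, $E$ has finitely many heights, $L_E\sp\simeq\prod_i L_{E_i}\sp$,
and $K(i)\otimes E=0$ unless $i$ is the largest height of $E$.
\end{theorem}

We have not been able to remove tameness from Theorem~\ref{main}, although we know
of no spectrum that fails to be tame. The other results do not assume it.

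The proof also sharpens Kuhn's theorem. Hovey-Sadofsky \cite{HS96} showed that
the Tate construction of $L_nX$, for $X$ finite, has the Bousfield class of
$L_{n-1}X$; see Huang \cite{Hua26} for a recent refinement. In the telescopic
setting, Kuhn's theorem gives an upper bound on the Bousfield class. We show that
the bound is attained. Here $L_n^f$ denotes localization at
$T(0)\oplus\dots\oplus T(n)$.

\begin{theorem}\label{blue}
Let $R$ be a $T(n)$-local $\mathbb{E}_1$-ring with $n\geq1$. Let $G$ be a finite
group of order divisible by $p$, acting trivially on $R$. Then
$\bc{R^{tG}}=\bc{L^f_{n-1}R}$.
\end{theorem}

Our starting point is the idea of \cite{CM17} that Tate vanishing can be tested on
the unit, where it amounts to a section of the transfer. There the section is
built from a Bousfield-Kuhn functor. Here we start from an arbitrary section and
work out what it forces on $E$. Expanding it in a complex orientation shows that
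$BP\otimes E$ has bounded height. At bounded height, we apply a splitting theorem
of Carmeli-Schlank-Yanovski \cite{CSY21} to modules over a ring. The outcome is
that the layers of $E$ must be unglued, and the failure of the telescope conjecture
supplies layers for which this happens.

\section{The proof}

We use the following standard consequences of \cite{Rav84, HS98} without further
comment.
\begin{itemize}
\item If $F$ is a finite spectrum of type $n+1$, then
$\bc{S}=\bc{T(0)\oplus\dots\oplus T(n)\oplus F}$. The functor $L_n^f$ is smashing
and kills $F$.
\item We have $\bc{T(i)\otimes T(i)}=\bc{T(i)}$, and
$T(i)\otimes T(j)=T(i)\otimes K(j)=0$ for $i\neq j$.
\item A $T(i)$-local spectrum is $T(j)$-acyclic for $j>i$. Hence a spectrum which
is local for two telescopes of different heights is zero.
\item If $K(i)\otimes E\neq0$, then $\bc{K(i)}\leq\bc{E}$. This includes
$K(\infty)=H\mathbb{F}_p$.
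\item A ring spectrum is $T(i)$-acyclic exactly when it is $K(i)$-acyclic. It is
zero if it is $K(i)$-acyclic for all $0\leq i\leq\infty$.
\end{itemize}

From now on $L=L_E$, and $X^{tG}$ is the Tate construction formed in $\sp$. The
cofiber of the norm in $L\sp$ is $L(X^{tG})$. So Tate vanishing says that $X^{tG}$
is $E$-acyclic whenever $X$ is $E$-local.

\begin{proposition}[{Clausen-Mathew \cite[Prop.~2.3, Lemma~2.4, Th.~2.6]{CM17}}]
\label{criterion}
The spectrum $E$ satisfies Tate vanishing if and only if the transfer
$\tau\colon\Sigma^\infty_+BC_p\to S$ has a section after applying $L$. This is the
case if $L$ admits a Bousfield-Kuhn functor.
\end{proposition}

The statement in \cite{CM17} involves all groups $C_q$ of prime order. For
$q\neq p$ the transfer splits $p$-locally, because it has degree $q$ on the bottom
cell.

\begin{lemma}\label{restrictions}
Suppose that $E$ satisfies Tate vanishing. Then:
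\begin{enumerate}
\item No nonzero finite spectrum is $E$-local.
\item There is at most one $n\in[0,\infty]$ with $K(n)\otimes E\neq0$, and any such
$n$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be finite and $E$-local. By the Segal conjecture for $C_p$
\cite{Lin80, AGM85}, we have $(F/p)^{tC_p}\simeq F/p$. Thus $F/p$ is both local and
acyclic. It therefore vanishes, and so does $F$.

If $H\mathbb{F}_p\otimes E\neq0$, then $H\mathbb{F}_p$ is $E$-local. But
$H\mathbb{F}_p^{tC_p}$ is a nonzero $H\mathbb{F}_p$-module, so it is not
$E$-acyclic. Finally, suppose that $K(m)\otimes E$ and $K(n)\otimes E$ are nonzero,
with $m<n<\infty$. A Lubin-Tate spectrum of height $n$ is then $E$-local. Its
$C_p$-Tate construction is not $K(m)$-acyclic \cite[Rem.~2.8]{CM17}, and hence not
$E$-acyclic.
\end{proof}

Next we use the section of the transfer to bound the height.

\begin{proposition}\label{bounded}
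If $E$ satisfies Tate vanishing, then $BP\otimes E\otimes F=0$ for some nonzero
finite spectrum $F$.
\end{proposition}
\begin{proof}
By Lemma~\ref{restrictions}, we can choose a nonzero finite $F$ of type so large
that $N=E\otimes F$ is $K(i)$-acyclic for all $i<\infty$. Let $M=N\otimes BP$.
Since $\bc{v_i^{-1}BP}=\bc{K(0)\oplus\dots\oplus K(i)}$ by
\cite[Th.~2.1]{Rav84}, each of $v_0=p,v_1,v_2,\dots$ acts locally nilpotently on
$\pi_*M$. The functor $N\otimes-$ inverts $E$-equivalences, so
$M\simeq N\otimes LBP$. This makes $\pi_*M$ a module over the graded commutative
$BP_*$-algebra $\pi_*LBP$.

Let $x\in BP^2(\mathbb{CP}^\infty)$ be the orientation, and write
$$[p](x)/x=\sum_{i\geq0}c_ix^i,\qquad c_i\in BP_{2i}.$$
Each $c_i$ lies in the ideal $(p,v_1,v_2,\dots)$, so it acts locally nilpotently on
$\pi_*M$. Put $P=\bigoplus_{i\geq0}\Sigma^{2i}BP$. For connectivity reasons $P$ is
also the product, so the classes $x^i$ define a map
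$\Sigma^\infty_+\mathbb{CP}^\infty\to P$. Let $c\colon P\to BP$ be multiplication
by $c_i$ on the $i$th summand. The composite of these two maps is the class
$[p](x)/x$, as one checks on each $\mathbb{CP}^k$. By Quillen's formula
\cite[Prop.~4.2]{Qui71}, the restriction of this class to $BC_p$ is the transfer of
$1$. That is, the composites
$$\Sigma^\infty_+BC_p\to\Sigma^\infty_+\mathbb{CP}^\infty\to P\xrightarrow{c}BP
\qquad\text{and}\qquad
\Sigma^\infty_+BC_p\xrightarrow{\tau}S\to BP$$
are homotopic. The section of $L\tau$ from Proposition~\ref{criterion} therefore
yields a class $z\in\pi_0LP$ with $(Lc)(z)=1$. Let $z_i\in\pi_{-2i}LBP$ be the
image of $z$ under the $i$th projection.

Now take $u\in\pi_dM$. The spectrum $LP$ is a $BP$-module, so we can form the
product
$$uz\in\pi_d(N\otimes LP)\cong\pi_d(N\otimes P)\cong\bigoplus_{i\geq0}\pi_{d-2i}M.$$
The projections and $c$ are $BP$-linear. Hence the $i$th component of $uz$ is
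$z_iu$, and $c$ carries $uz$ to $u$. Only finitely many components are nonzero, so
for some $k$ we have
$$u=wu,\qquad\text{where } w=\sum_{i\leq k}c_iz_i\in\pi_0LBP.$$
Each of $c_0,\dots,c_k$ acts nilpotently on $u$, and these elements commute with
one another and with the $z_i$. Thus $u=w^ru=0$ for large $r$. This proves that
$M=0$.
\end{proof}

At bounded height we rely on the following result. We state it in terms of the
modules over the two sides of the equivalence proved in the reference.

\begin{theorem}[{Carmeli-Schlank-Yanovski \cite[Th.~G]{CSY21}}]\label{split}
Let $\mathcal{C}$ be a presentable, stable, $1$-semiadditive $\infty$-category whose
mapping spectra are $L_n^f$-local. Then
$\mathcal{C}\simeq\mathcal{C}_0\times\dots\times\mathcal{C}_n$, where the mapping
spectra of $\mathcal{C}_i$ are $T(i)$-local.
\end{theorem}

The main step is to show that the Tate construction of a ring detects all of its
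gluing to lower heights.

\begin{proposition}\label{glue}
Let $m<n$. Let $R$ be a $T(n)$-local $\mathbb{E}_1$-ring, and let $B$ be a spectrum
with $\bc{B}\leq\bc{T(m)}$. If $B\otimes R^{tC_p}=0$, then $B\otimes R=0$.
\end{proposition}
\begin{proof}
Put $E=T(n)\oplus B$. The ring $R$ is $E$-local, and we let $\mathcal{C}$ be the
$\infty$-category of left $R$-modules in $L\sp$. It is presentable and stable. Its
mapping spectra are $E$-local, and hence $L_n^f$-local.

The ring $R^{tC_p}$ is $B$-acyclic by hypothesis and $T(n)$-acyclic by
\cite{Kuh04}, so it is $E$-acyclic. For any action of $C_p$ on an object $X$ of
$\mathcal{C}$, the spectrum $X^{tC_p}$ is a module over $R^{tC_p}$, so it too is
$E$-acyclic. The forgetful functor $\mathcal{C}\to L\sp$ is conservative and
preserves limits and colimits. It follows that norms for $C_p$ are equivalences in
$\mathcal{C}$. Since $\mathcal{C}$ is stable and $p$-local, it is then
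$1$-semiadditive \cite[Sec.~4.4]{HL13}, and Theorem~\ref{split} gives
$\mathcal{C}\simeq\prod_{i\leq n}\mathcal{C}_i$.

The underlying spectrum of $X\in\mathcal{C}$ is $\hom_{\mathcal{C}}(R,X)$, so the
objects of $\mathcal{C}_i$ have $T(i)$-local underlying spectra. Conversely, if the
underlying spectrum of $X$ is $T(i)$-local, then $X\in\mathcal{C}_i$. Indeed, for
$j\neq i$ its factor in $\mathcal{C}_j$ is both $T(i)$-local and $T(j)$-local.

In particular $R\in\mathcal{C}_n$. The $R$-module $L_BR$ is $E$-local and
$T(m)$-local, so it lies in $\mathcal{C}_m$. We conclude that
$L_BR\simeq\hom_{\mathcal{C}}(R,L_BR)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blue}]
The ring $R^{tG}$ is $L_n^f$-local, being an $R$-algebra, and it is $T(n)$-acyclic
by \cite{Kuh04}. It is therefore $L_{n-1}^f$-local. So it receives a ring map from
$L_{n-1}^fR$, which gives $\bc{R^{tG}}\leq\bc{L^f_{n-1}R}$.

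For the reverse inequality, suppose that $X\otimes R^{tG}=0$. Restriction to a
subgroup of order $p$ is a ring map $R^{tG}\to R^{tC_p}$, so
$X\otimes R^{tC_p}=0$. Proposition~\ref{glue} with $B=X\otimes T(m)$ shows that
$X\otimes R$ is $T(m)$-acyclic for every $m<n$. Hence
$X\otimes L_{n-1}^fR\simeq L_{n-1}^f(X\otimes R)=0$.
\end{proof}

\begin{proposition}\label{heights}
Suppose that $E$ satisfies Tate vanishing, and let $i<j$. Then
$E_i\otimes L_{E_j}S=0$. If $j$ is a height of $E$, then $K(i)\otimes E=0$. If $i$
and $j$ are both heights of $E$, then $i\geq2$.
\end{proposition}
\begin{proof}
The $\mathbb{E}_\infty$-ring $R=L_{E_j}S$ is $E$-local and $T(j)$-local. By Tate
vanishing, $R^{tC_p}$ is $E$-acyclic and hence $E_i$-acyclic. So $E_i\otimes R=0$
by Proposition~\ref{glue}.

Suppose that $j$ is a height. Then $R$ is a nonzero $T(j)$-local ring, so
$K(j)\otimes R\neq0$. A $K(i)$-acyclic $\mathbb{E}_\infty$-ring is $K(i+1)$-acyclic,
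by Mathew-Naumann-Noel \cite{MNN15} for $i=0$ and by Hahn \cite{Hah16} in general.
Thus $K(i)\otimes R\neq0$. If $K(i)\otimes E$ were nonzero, we would have
$\bc{K(i)}\leq\bc{E_i}$, which contradicts $E_i\otimes R=0$.

If $i$ is also a height, then $E$ is $K(i)$-acyclic but not $T(i)$-acyclic. This
cannot happen for $i\leq1$, where $\bc{K(i)}=\bc{T(i)}$ \cite{Mil81, Mah82}.
\end{proof}

We can now assemble the classification.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Lemma~\ref{restrictions} excludes condition (b) in the definition of
tameness, and Proposition~\ref{bounded} excludes (c). So (a) holds. Together with
Proposition~\ref{heights}, this proves (4).

Assume (4). The finite acyclic spectrum has type $n+1$ for some $n\geq0$, because
$E\neq0$. Then $\bc{E}=\bc{E_0\oplus\dots\oplus E_n}$. An $E_j$-local spectrum is
$E_i$-acyclic for $i>j$, since it is $T(j)$-local. It is also $E_i$-acyclic for
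$i<j$, since it is a module over $L_{E_j}S$. Therefore the map
$$X\to\prod_{j\leq n}L_{E_j}X$$
is an $E_i$-equivalence for every $i$, and its target is $E$-local. Moreover, the
mapping spectra between $E_i$-local and $E_j$-local spectra vanish for $i\neq j$.
This shows that
$$L\simeq\prod_{j\leq n}L_{E_j},\qquad L\sp\simeq\prod_{j\leq n}L_{E_j}\sp.$$

Each $L_{E_j}\sp$ receives a symmetric monoidal, colimit-preserving functor from
$L_{T(j)}\sp$. The latter is $\infty$-semiadditive, and this property passes along
such functors \cite[Th.~A and Cor.~3.3.2]{CSY22}. Thus (4) implies (2), and (2)
clearly implies (1).

Still assuming (4), we prove (3). We now know that (1) holds. If $0$ is a height of
$E$, it is the only one by Proposition~\ref{heights}, and so
$\bc{E}=\bc{H\mathbb{Q}}$. Otherwise, let $\Phi_j$ be the Bousfield-Kuhn functor for
$T(j)$, and put $\Phi=\prod_{j=1}^nL_{E_j}\Phi_j$. Then
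$$\Phi\Omega^\infty\simeq\prod_{j=1}^nL_{E_j}L_{T(j)}\simeq\prod_{j=1}^nL_{E_j}
\simeq L.$$

Finally, (3) implies (1) by Proposition~\ref{criterion}, since the transfer also
splits rationally. The last assertion of the theorem follows from the product
decomposition and Proposition~\ref{heights}, using that $K(i)\otimes E\neq0$ forces
$i$ to be a height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The condition $m\geq2$ is necessary by Proposition~\ref{heights}. Suppose that it
holds. By \cite{BHLS23}, there is a spectrum $Z$ with $K(m)\otimes Z=0$ such that
$B=T(m)\otimes Z$ is nonzero. Let $E=K(n)\oplus B$. Its heights are exactly $m$ and
$n$, with $\bc{E_m}=\bc{B}$ and $\bc{E_n}=\bc{K(n)}$. Finite spectra of type $n+1$
are $E$-acyclic, so $E$ is tame.

The spectrum $B$ is $K(i)$-acyclic for every finite $i$. Let $L_n$ be localization
at $K(0)\oplus\dots\oplus K(n)$, which is smashing by the Hopkins-Ravenel theorem
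\cite{Rav92}. Then $B\otimes L_nS\simeq L_nB=0$. Since $L_{K(n)}S$ is an algebra
over $L_nS$, we get $B\otimes L_{K(n)}S=0$. So $E$ satisfies condition (4) of
Theorem~\ref{main}, and hence conditions (1), (2) and (3).
\end{proof}

These examples are necessarily not compactly generated. In the compactly generated
case, the conclusion of Theorem~\ref{rings} holds without any ring structure.

\begin{corollary}
Suppose that $E\neq0$ satisfies Tate vanishing and that $L\sp$ is compactly
generated. Then $\bc{K(n)}\leq\bc{E}\leq\bc{T(n)}$ for some $n$.
\end{corollary}
\begin{proof}
Let $X$ be a nonzero compact object of $L\sp$. For any local $Y$ and any spectrum
$Z$ we have
$$\hom(X,Y)\otimes Z\simeq\hom(X,L(Y\otimes Z)),$$
since both sides preserve colimits in $Z$. Taking $Y=X$ gives
$\bc{\End(X)}\leq\bc{E}$. The nonzero ring $\End(X)$ has nonzero $K(n)$-homology for
some $n\leq\infty$, and then $\bc{K(n)}\leq\bc{E}$. By Lemma~\ref{restrictions},
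this $n$ is finite, unique and independent of $X$.

It follows that $\End(X)$ is $T(i)$-acyclic for $i<n$. If $F$ is finite of type
$n+1$, the ring $\End(X)\otimes\End(F)$ has no Morava $K$-homology, so
$\End(X)\otimes F=0$. Hence $\bc{\End(X)}\leq\bc{T(n)}$. Now take $Y=LS$, and note
that $\hom(X,LS)$ is an $\End(X)$-module. We find that $\hom(X,LZ)=0$ whenever $Z$
is $T(n)$-acyclic. As this holds for every compact $X$, we have $LZ=0$.
\end{proof}

\begin{remark}
Let $m<n$ and $\bc{B}\leq\bc{T(m)}$. By Theorem~\ref{main}, the spectrum
$T(n)\oplus B$ satisfies Tate vanishing exactly when $B\otimes L_{T(n)}S=0$. We do
not know whether this can happen with $B\neq0$. By Theorem~\ref{blue}, it cannot
happen for any $m<n$ if and only if $\bc{(L_{T(n)}S)^{tC_p}}=\bc{L_{n-1}^fS}$. We
also do not know whether a spectrum with Tate vanishing can have three heights.
\end{remark}

\end{document}
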